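\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title{Plane Branches and Their Minimal Formal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the minimal formal model of a complex plane branch, the
Artinian algebra that describes its arc scheme near a primitive
parametrization, determines the equisingularity class of the branch. It also
determines the analytic class up to multiplicity three. In every greater
multiplicity we construct, by integrating K\"ahler differentials, families of
arbitrarily large dimension of inequivalent plane branches with the same model.
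\end{abstract}

\section{Introduction}

M. Grinberg and D. Kazhdan \cite{GK}, and then V. Drinfeld \cite{Dr}, proved
that the formal neighborhood of a non-degenerate arc on a variety is the
product of a Noetherian formal scheme and an infinite-dimensional formal disc.
D. Bourqui and J. Sebag showed in \cite{BS1} that there is a unique smallest
Noetherian factor, the {\em minimal formal model}. Applying this to the
normalization of a branch, they obtained in \cite{BS2} a new analytic
invariant of curve singularities, and raised the problem of finding out what
it says about the singularity.

In this paper we decide whether the model determines the topological type and
the analytic type of a plane branch. The first answer is always positive: the
isomorphism class of the model determines all the characteristic exponents
(Theorem \ref{top}). The second is positive up to multiplicity three (Theorem
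\ref{three}) and negative in every greater multiplicity (Theorem \ref{fam}).
The failure occurs because the model does not change when the primitives of
the K\"ahler differentials are adjoined to the local ring.

As far as we know, the earlier results concern particular curves or particular
numerical characters of the model. The double points are computed in
\cite{BS2}, where the curves $y^m=x^n$ are also studied. For the latter, the
same algebra occurs in the enumeration of rational curves, with a presentation
due to A. Beauville (cf. \cite{FGS}, Section G, and \cite{OY}). Embedding
dimensions and codimensions of formal models were related to discrepancies in
\cite{BS3} and \cite{C}, and the formal neighborhoods of rational and generic
arcs on a curve were compared in \cite{BM}.

The multiplicity and the first characteristic exponent can be read from the
Hilbert function of the model. To reach the other exponents we measure orders
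of vanishing along the inverse image of a generic line under the equations of
the model, in the manner of B. Teissier's polar quotients \cite{T}. These
orders are governed by the relative position of the roots of a polynomial,
which we describe by clusters, as in \cite{DDMM}. On each cluster we prove an
inequality of the type of H. Davenport's bound for the degree of $f^3-g^2$
\cite{Da}. The extremal polynomials of U. Zannier \cite{Za} then supply the
configurations that detect each exponent.

\section{Preliminaries}

By a {\em branch} we mean a subalgebra $\cO$ of finite codimension in
$\C[[z]]$. Two branches are {\em equivalent} if they are isomorphic as
$\C$-algebras. The least positive order $m$ of an element of $\cO$ is its
multiplicity. We assume $m\ge2$, the model of a smooth branch being a reduced
point, and we choose $z$ so that $x=z^m\in\cO$. A {\em plane} branch may be
written as $\cO=\C[[x,y]]$, with
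\begin{equation}\label{par}
y=\sum_{i\ge n}c_iz^i,\qquad c_n=1,\quad n>m,\quad m\nmid n.
\end{equation}
The {\em exponents} of $y$ are the $i$ with $c_i\ne0$. An exponent is {\em
characteristic} if it is not divisible by the GCD of $m$ and the smaller
exponents. The equisingularity class, or topological type, amounts to the
knowledge of $m$ and the characteristic exponents.

Let $\Gamma$ be the semigroup of orders of the nonzero elements of $\cO$. The
{\em value} of a nonzero form $h(z)dz$ is ${\rm ord}(h)+1$, and $\Lambda$
denotes the set of values of the forms in $\cO\,d\cO$. By \cite{Z}, a plane
branch has $\Lambda\subset\Gamma$ only if it is equivalent to a monomial
branch $\C[[z^m,z^n]]$. Otherwise, put
$\lambda=\min(\Lambda\setminus\Gamma)-m$, and call (\ref{par}) a {\em normal
form} if
\[
y=z^n+z^\lambda+\sum_{i>\lambda,\ i+m\notin\Lambda}c_iz^i .
\]
We will need the uniqueness part of the Normal Forms Theorem of A. Hefez and
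M. E. Hernandes.\vspace{2mm}

\noindent{\sc Uniqueness of Normal Forms} (\cite{HH1}; see also \cite{HH2},
Section 2)\quad{\em Two equivalent normal forms, with coefficients $c_i$ and
$c_i'$, have the same $\Gamma$ and $\Lambda$, and $c_i=\zeta^{i-n}c_i'$ for
all $i$, where $\zeta^{\lambda-n}=1$.}\vspace{2mm}

A {\em test ring} is a local $\C$-algebra $A$ with residue field $\C$ and
nilpotent maximal ideal $\M_A$. The formal neighborhood of the primitive arc
$z\mapsto t$ is the functor $\mathcal L_\cO$ that assigns to $A$ the set of
local $\C$-homomorphisms $\cO\to A[[t]]$ lifting this arc. Put
$\mathbb D^\infty(A)=\M_A^{\mathbb N}$.\vspace{2mm}

\noindent{\sc The Formal Arc Theorem} (\cite{GK}, \cite{Dr}, \cite{BS1})\quad
{\em There is a complete Noetherian local $\C$-algebra $R$, not of the form
$R_1[[T]]$, such that $\mathcal L_\cO\simeq\Spf R\times\mathbb D^\infty$. It
is unique up to isomorphism.}\vspace{2mm}

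We call $R=R(\cO)$ the {\em model} of $\cO$. Thus two branches have isomorphic
models if, and only if, the formal neighborhoods of their primitive arcs are
isomorphic.

Let us find equations for $R$. Consider $S=\C[[a_2,\ldots,a_m]]$, with maximal
ideal $\M$, give $a_j$ the weight $j$, and put
\[
X=t^m+a_2t^{m-2}+\cdots+a_m,\qquad z_a=t\,(X/t^m)^{1/m},\qquad
z_a^i=\sum_jp_{i,j}t^{-j}.
\]
The polynomial $p_{i,j}$ is homogeneous of weight $i+j$. For
$g=\sum g_iz^i\in\C[[z]]$, the coefficient of $t^{-j}$ in $g(z_a)$ is
$r_j(g)=\sum_ig_ip_{i,j}\in S$. Let $I(\cO)$ be the ideal generated by all
$r_j(g)$ with $j\ge1$ and $g\in\cO$.

The substitutions $t\mapsto t+h$, with $h\in\M_A[[t]]$, form a group which
acts on $\mathcal L_\cO(A)$, and whose underlying set is $\mathbb
D^\infty(A)$. Every element of $t^m+\M_A[[t]]$ is of the form $X(t+h)$ for
unique $h\in\M_A[[t]]$ and $a_j\in\M_A$. This follows by induction on the
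powers of $\M_A$, because the linearized map
$(h,a)\mapsto mt^{m-1}h+\sum a_jt^{m-j}$ is bijective. So $\mathcal L_\cO$ is
the product of $\mathbb D^\infty$ and the functor of those $\varphi$ for which
$\varphi(x)$ has the form $X$.

Such a $\varphi$ extends to a map from
$\cO[1/x]=\C((x))[z]/(z^m-x)$ to $A((t))$. It sends $z$ to $z_a$, the only
$m$-th root of $X$ congruent to $t$. Hence $\varphi(g)=g(z_a)$, and this
formula defines a map into $A[[t]]$ exactly when $I(\cO)$ vanishes at $a$. We
will see in Proposition \ref{red} that $I(\cO)$ is $\M$-primary for a plane
branch. The same then holds for any branch, since it contains a plane branch
with the same $x$. Therefore,
\begin{equation}\label{model}
R(\cO)=S/I(\cO).
\end{equation}
All the monomials in the generators of $I(\cO)$ have weight greater than $m$,
so $I(\cO)\subset\M^2$. For a plane branch we have $\cO=\C[[x]][y]$, and
$I(\cO)$ is generated by the series $r_j=r_j(y)$, $j\ge1$.

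\section{Branches with the Same Model}

Denote by $\cO^\sharp$ the smallest subalgebra of $\C[[z]]$ which contains
$\cO$ and which contains, together with $g$ and $h$, the primitive
$\int g\,dh$. It is a branch of multiplicity $m$, because it lies in
$\C+z^m\C[[z]]$.

Let $a$ be a zero of $I(\cO)$ in a test ring $A$. The series $g\in\C[[z]]$
with $g(z_a)\in A[[t]]$ form a subalgebra containing $\cO$. If $g$ and $h$
belong to it and $k=\int g\,dh$, then
\[
\frac{d}{dt}k(z_a)=g(z_a)\frac{d}{dt}h(z_a)\in A[[t]].
\]
As the characteristic is zero, $k(z_a)\in A[[t]]$. The subalgebra thus
contains $\cO^\sharp$, and $I(\cO^\sharp)=I(\cO)$. Moreover, a form whose
value is not in $\Gamma$ has its primitives outside $\cO$. In that case
$\cO^\sharp$ has smaller codimension in its normalization than $\cO$. We have
obtained the following.

\begin{prop}\label{sharp}
For every branch, $R(\cO)=R(\cO^\sharp)$. In particular, every plane branch
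which is not equivalent to a monomial one shares its model with a branch not
equivalent to it.
\end{prop}

The branch $\cO^\sharp$ need not be plane. To get plane examples, observe that
$\cO^\sharp$ is stable under the operators
\begin{equation}\label{T}
T_kg=xg-\frac{k+m}{m}\int_0^z g\,dx,\qquad T_kz^i=\frac{i-k}{i+m}\,z^{i+m}.
\end{equation}
Put $y_0=y$ and $y_{l+1}=T_{n+l(m+1)}y_l$. By induction,
$y_l=\sum_{i\ge n+l}\gamma_{i,l}c_iz^{i+lm}$, with all $\gamma_{i,l}\neq0$.
Consequently,
\begin{equation}\label{orders}
c_{n+l}\neq0\quad\Longrightarrow\quad
\cO^\sharp\text{ has an element of order }n+l(m+1).
\end{equation}

Now take $m\ge4$, $N\ge1$ and $n=m(m+N-1)+1$. For $b\in\C^N$ let $\cO_b$ be
the plane branch given by $x=z^m$ and
\begin{equation}\label{family}
y_{(b)}=z^n+z^{n+1}+\cdots+z^{n+m-2}+\sum_{l=1}^Nb_l\,z^{n+2+m(m+l-3)}.
\end{equation}
By (\ref{orders}), $\cO_b^\sharp$ has elements of orders $n+l(m+1)$, for
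$0\le l\le m-2$, and these represent all the nonzero classes modulo $m$. So it
contains every series of order at least $n+m(m-2)-1$. In particular, it
contains $y_{(b')}$ for all $b'$, and $\cO_b^\sharp$ does not depend on $b$.

On the other hand, modulo forms of value at least $2n$, every element of
$\cO_b\,d\cO_b$ is a $\C[[x]]$-linear combination of $dx$, $dy$ and
$mx\,dy-ny\,dx$. The values of these forms are $m$, $n$ and $n+m+1$, congruent
to $0$, $1$ and $2$ modulo $m$. So the elements of $\Lambda$ below $2n$ are
those of $\{m,n,n+m+1\}+m\mathbb N$, and $\lambda=n+1$. Each exponent $i>n+1$
in (\ref{family}) satisfies $i+m<2n$ and $i\not\equiv0,1,2\pmod m$. Hence
(\ref{family}) is a normal form. Since $\lambda-n=1$, the uniqueness of normal
forms gives the following theorem.

\begin{thm}\label{fam}
For all $m\ge4$ and $N\ge1$, the plane branches $\cO_b$, $b\in\C^N$, of
multiplicity $m$, are pairwise inequivalent and have the same minimal formal
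model.
\end{thm}

\section{Clusters of Roots}

In this section and the next, $\cO$ is a plane branch as in (\ref{par}). We
put
\[
\mu=\frac nm>1,\qquad I=I(\cO),\qquad J=(r_1,\ldots,r_{m-1}),\qquad
H=\det\frac{\partial(r_1,\ldots,r_{m-1})}{\partial(a_2,\ldots,a_m)}.
\]
Write $g_x=dg/dx$, and $\Res h\,dt$ for the coefficient of $t^{-1}$ in $h$.
Since $\partial y(z_a)/\partial a_j=t^{m-j}y_x(z_a)$, we have
\begin{equation}\label{hankel}
H=\pm\det\left(\Res t^{i+j}y_x(z_a)\,dt\right)_{0\le i,j\le m-2}.
\end{equation}

A {\em point} is a local $\C$-homomorphism $S\to\kappa[[\ep]]$, where
$\kappa\supset\C$ is an algebraically closed field. We denote by $v$ the order
in $\ep$, and use the same letter for an element of $S$ and its image. For an
ideal or a series, $v$ means the least order of its elements or coefficients.
We will adjoin roots of $\ep$ when necessary, without changing the
normalization of $v$.

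Fix a point at which the roots of $X$ are simple. They have positive order. A
{\em cluster} is a nonempty set of roots cut out by a disc. Let $\Sigma$ be a
cluster with $k\ge2$ elements, and let $\rho$ be the minimum of
$v(\alpha-\alpha')$ on $\Sigma$. The relation $v(\alpha-\alpha')>\rho$ divides
$\Sigma$ into clusters $\Sigma_1,\ldots,\Sigma_s$, its {\em children}, with
$s\ge2$. The data attached to $\Sigma_l$ will carry the index $l$.

Choose $b$ with $v(\alpha-b)\ge\rho$ on $\Sigma$, and use the coordinate
$u=(t-b)/\ep^\rho$. For the cluster of all the roots we take $b=0$, which is
possible because their sum is zero. Then
\[
X=\zeta^mX_\Sigma(u)U(u),
\]
where $\zeta$ is a constant, $X_\Sigma$ is the monic factor of degree $k$
corresponding to $\Sigma$, and $U$ has constant term $1$ and reduces to $1$
over $\kappa$. The reduction of $X_\Sigma$ is
$\overline X=\prod_l(u-b_l)^{k_l}$, with distinct $b_l\in\kappa$. The number
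$\nu=v(\zeta)>0$ satisfies
\begin{equation}\label{nu}
m\nu=k\rho+\sum_{\alpha\notin\Sigma}v(\alpha-b),\qquad
m\nu_l=m\nu+k_l\sigma_l,
\end{equation}
where $\sigma_l=\rho_l-\rho>0$ for each child with $k_l\ge2$.

If $m\mid ik$, the binomial expansion
\begin{equation}\label{zi}
z^i=\zeta^iu^{ik/m}(X_\Sigma/u^k)^{i/m}U^{i/m}
\end{equation}
converges on the annulus that separates $\Sigma$ from the other roots, inside
the disc $v(t)>0$. The series $\zeta^{-i}z^i$ has integral coefficients, and
reduces to $\overline X^{\,i/m}\in\kappa((u^{-1}))$. What follows holds for
any choice of the root $\zeta$.

Let $g$ be a truncation of $y$, possibly $0$ or $y$, such that $m\mid ik$ for
all its exponents $i$. Let $r$ be the polar part of $g(z)$, that is, the sum
of its terms with negative powers of $u$. If $r\ne0$, put $w=v(r)$, and let
$d$ be the least $j$ such that the coefficient of $u^{-j}$ in $r$ has order
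$w$. Finally, let $\beta$ be the least exponent $i$ of $g$ such that
$m\nmid ik_l$ for some $l$, with $\beta=\infty$ if there is none. We will show
by induction on $k$ that
\begin{equation}\label{dav}
r\neq0\ \Longrightarrow\ d\le k-1,\qquad\qquad
\beta<\infty\ \Longrightarrow\ r\ne0\ \text{ and }\ w\le\beta\nu .
\end{equation}

Write $g=g^-+g^+$, where $g^-$ collects the terms with exponents below
$\beta$. If some $k_l=1$, then $g^-=0$, because $m\nmid n$. Otherwise, by
taking roots separately of the factors of $X_\Sigma$ that correspond to the
children, we extend $g^-(z)$ analytically up to the annuli around the
children. On each of them it has the form (\ref{zi}), for a suitable
$\zeta_l$. Call $r^{(l)}$ its polar part there, and put $r^{(l)}=0$ if
$g^-=0$. By the Mittag-Leffler decomposition (cf. \cite{FP}, Chapter 2),
$g^-(z)-\sum_lr^{(l)}$ extends analytically across the discs of the children.
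Thus the polar part of $g^-(z)$ around $\Sigma$ is $\sum_lr^{(l)}$.

In passing from the coordinate of $\Sigma_l$ to a translate of $u$, the $j$-th
coefficient of $r^{(l)}$ is multiplied by $\ep^{j\sigma_l}$. So, if
$r^{(l)}\ne0$, the least order of the new coefficients is attained only for
indices $j\le d_l$, and $d_l\le k_l-1$ by induction. Let $w_0$ be the minimum
of these least orders and of $\beta\nu$. If $w_0=\infty$, then $\beta=\infty$
and $r=0$. Otherwise $\ep^{-w_0}r$ reduces to
\[
\overline r=Q+c\,\big(\overline X^{\,\beta/m}\big)_-,\qquad (Q,c)\neq(0,0),
\]
where the subscript denotes the polar part. Here $c\in\kappa$ is nonzero
exactly when $w_0=\beta\nu$, and $Q$ is a rational function vanishing at
infinity, with poles only at the $b_l$, of orders at most $k_l-1$. For finite
$\beta$ the function $\overline X^{\,\beta/m}$ is not rational. Hence
$\overline r\ne0$ and $w=w_0\le\beta\nu$, and $d$ is the order of vanishing of
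$\overline r$ at infinity. There are two possibilities.\vspace{1mm}

\noindent{\bf Case a)} $c=0$. The denominator of $Q$ has degree at most $k-s$,
so $d\le k-2$.\vspace{1mm}

\noindent{\bf Case b)} $c\ne0$. The operator
$D=\frac{d}{du}-\frac\beta m\,\overline X'/\overline X$ annihilates
$\overline X^{\,\beta/m}$. So $D\overline r=DQ_1$, where $Q_1$ is the sum of
$Q$ and a polynomial, and therefore $\overline X\,D\overline r$ is a
polynomial. Since $Du^{-d}=-(d+\beta k/m)u^{-d-1}+\cdots$, this polynomial is
nonzero, of degree $k-d-1$. Hence $d\le k-1$, and (\ref{dav}) is
proved.\vspace{1mm}

Apply this to $g=y$ and the cluster of all the roots. Then $\nu=\rho$, and
with $\zeta=\ep^\rho$ we have $r=\sum_jr_j\ep^{-j\rho}u^{-j}$. The number
$\beta$ is the least exponent of $y$ not divisible by
$m/{\rm GCD}(k_1,\ldots,k_s)>1$. So it is finite, and it is a characteristic
exponent. From (\ref{dav}), and from $v(a_j)\ge j\rho$, we get
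\[
v(I)=v(J)\le(\beta+m-1)\rho,\qquad v(\M)\ge2\rho .
\]

Integral dependence on an ideal of $S$ may be tested on the discrete valuation
rings of its field of fractions which dominate $S$ (\cite{HS}, Theorem 6.8.3).
Each of them yields, by completion and extension of the residue field, an
injective point, and at such a point the roots of $X$ are simple. As there are
finitely many characteristic exponents, both $I$ and a power of $\M$ are
integral over $J$.

\begin{prop}\label{red}
The ideal $J$ is $\M$-primary, and $I$ is integral over $J$.
\end{prop}

We now examine equality in (\ref{dav}). Call the pair $(\Sigma,g)$ {\em
extremal} if $r\neq0$ and $d=k-1$. We are then in Case b), so $w=\beta\nu$,
and $DQ_1$ is a nonzero constant multiple of $1/\overline X$. If $k_l\ge2$,
this forces the pole of $Q$ at $b_l$ to have order exactly $k_l-1$. It follows
that $(\Sigma_l,g^-)$ is extremal and that $w=w_l+(k_l-1)\sigma_l$. By
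(\ref{nu}), the number
\begin{equation}\label{E}
E=w+m\nu-\rho=(\beta+m)\nu-\rho
\end{equation}
is the same for $(\Sigma,g)$ and for $(\Sigma_l,g^-)$.

For a root $\alpha$ of $X$, put $\phi_\alpha=X/(t-\alpha)$. For an extremal
pair and any two roots $\alpha,\alpha'$ of $X$, the residue on the annulus
around $\Sigma$ satisfies
\begin{equation}\label{res}
v\big(\Res\phi_\alpha\phi_{\alpha'}\,g_x(z)\,dt\big)\ge E .
\end{equation}
Indeed, as a polynomial in $u$, $\phi_\alpha$ has order at least $m\nu-\rho$.
So the contribution of $g^+$ has order at least
$2(m\nu-\rho)+(\beta-m)\nu+\rho=E$. The contribution of $g^-$ is zero, or else
it is the sum of the residues around the children, to which induction applies.

Suppose that $r_1,\ldots,r_{m-1}$ all have the same order at our point. From
here on, $\rho$, $\beta$ and the $k_l$ refer to $y$ and the cluster of all the
roots. The numbers $v(r_j)-j\rho$, for $j\le m-1$, decrease strictly. So this
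pair is extremal, and the common order is $E=(\beta+m-1)\rho$.

Fix a root $\alpha_0$. The $m-1$ differences $\phi_\alpha-\phi_{\alpha_0}$
have degree at most $m-2$. Their determinant in the basis $1,\ldots,t^{m-2}$
is, up to sign, the Vandermonde determinant of the roots, as one sees by
evaluating the $\phi_\alpha$ at the roots. Hence (\ref{hankel}) and
(\ref{res}) give
\begin{equation}\label{disc}
(m-1)E-v(H)\le\sum_\alpha v(X'(\alpha)).
\end{equation}

To bound the right-hand side, take $\alpha\in\Sigma_l$ and write
$v(X'(\alpha))=(m-1)\rho+\delta$. If $k_l=1$, then $\delta=0$. Otherwise,
consider the smallest cluster properly containing $\{\alpha\}$, and mark its
data with an asterisk. It is extremal for a nonzero truncation of $y$, and
$\{\alpha\}$ is one of its children, so $\beta_*=n$. We also have
$m\nu_*=\rho_*+v(X'(\alpha))$ and $\delta\le(k_l-1)(\rho_*-\rho)$. Now
(\ref{E}) yields
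\[
(\beta+m-1)\rho=\mu\rho_*+(\mu+1)v(X'(\alpha))
\ge(n+m-1)\rho+\Big(\frac{\mu}{k_l-1}+\mu+1\Big)\delta .
\]
In both cases $k_l\delta\le(\beta-n)\rho f(k_l)$, where
\[
f(k)=\frac{k(k-1)}{k(\mu+1)-1}.
\]

Finally, if $s=2$, then $k_1b_1+k_2b_2=0$ with $b_1\ne b_2$. So
$\ep^{-2\rho}a_2$ reduces to $-(k_1b_1^2+k_2b_2^2)/2\ne0$. We collect what has
been shown.

\begin{prop}\label{upper}
Suppose that, at a point, $X$ has simple roots and $r_1,\ldots,r_{m-1}$ have
the same order $E$. Then there are a characteristic exponent $\beta$, a number
$\rho>0$ and a partition $m=k_1+\cdots+k_s$, with $s\ge2$, such that
$E=(\beta+m-1)\rho$ and
\[
(m-1)E-v(H)\le\rho\Big(m(m-1)+(\beta-n)\sum_lf(k_l)\Big).
\]
Moreover, $v(\M)\ge2\rho$, with equality if $s=2$.
\end{prop}

\section{A Point for Each Characteristic Exponent}

We will construct points at which the opposite inequality holds, with $s=2$.
We use the following particular case of Theorem 1 of \cite{Za} (see also
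\cite{PZ}).\vspace{2mm}

\noindent{\sc Zannier's Theorem}\quad{\em Let $m_0,n_0\ge2$ be coprime, and
let $k,k'$ be positive integers with $kn_0=k'm_0$. There are monic complex
polynomials $P$ and $Y$, of degrees $k$ and $k'$, such that
$P^{n_0}-Y^{m_0}$ has degree $kn_0+1-k-k'$.}\vspace{2mm}

Let $k\ge2$ be such that $\mu k$ is an integer. For
$P=\tau^k+\xi_2\tau^{k-2}+\cdots+\xi_k$, denote by $q_j(P)$ the coefficient of
$\tau^{-j}$ in $P^\mu$. Write $\mu=n_0/m_0$ in lowest terms. The theorem
provides $P$ and $Y$ with
\[
P^\mu=Y+c\,\tau^{1-k}+O(\tau^{-k}),\qquad c\ne0 .
\]
A translation of $\tau$ removes the term of degree $k-1$ of $P$, and a
homothety gives $c$ any prescribed value in $\kappa^*$. Thus we can solve the
system
\begin{equation}\label{DZ}
q_1(P)=\cdots=q_{k-2}(P)=0,\qquad q_{k-1}(P)=c .
\end{equation}

Its Jacobian matrix is invertible at the solution. In fact, the polynomial
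$PY'-\mu P'Y$ equals $c(\mu k+k-1)+O(\tau^{-1})$. So it is a nonzero constant,
and $P'$ and $Y'$ are coprime. A vector in the kernel of the Jacobian matrix
is a polynomial $\phi$, of degree at most $k-2$, such that
$\phi P^{\mu-1}=\psi+O(\tau^{-k})$ for some polynomial $\psi$. Multiplying by
$\mu P'$ we get $\phi Y'-\mu\psi P'=O(\tau^{-1})$, whence $\phi Y'=\mu\psi P'$.
Then $P'$ divides $\phi$, and $\phi=0$.

Now let $\beta>n$ be a characteristic exponent, and let $e$ be the GCD of $m$
and the exponents below $\beta$. Then $1<e<m$ and $e\nmid\beta$. Put $k_1=m/e$
and $k_2=m-k_1$. Both are at least $2$, and $ik_l/m$ is an integer for each
exponent $i<\beta$, but not for $i=\beta$. Choose positive integers $\rho$,
$\sigma_1$, $\sigma_2$ with
\begin{equation}\label{sigma}
(\beta-n)\rho=\big(k_l(\mu+1)-1\big)\sigma_l,\qquad l=1,2,
\end{equation}
and put $\pi=\ep^\rho$, $\eta_l=\ep^{\sigma_l}$ and $E=(\beta+m-1)\rho$. Let
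$\kappa$ be an algebraic closure of $\C(\theta_1,\ldots,\theta_{m-1})$, where
the $\theta_j$ are indeterminates.

We look for a point with $r_j=\theta_j\ep^E$ for $1\le j\le m-1$, of the form
\[
X=\pi^m\prod_{l=1,2}\eta_l^{k_l}P_l\Big(\frac{u-b_l}{\eta_l}\Big),\qquad
u=\frac t\pi,\quad b_1=k_2\xi_0,\quad b_2=-k_1\xi_0,
\]
where $P_l=\tau^{k_l}+\sum_{i=2}^{k_l}\xi_{l,i}\tau^{k_l-i}$. There are $m-1$
unknowns $\xi=(\xi_0,\xi_{l,i})$, and the computations take place over
$B=\kappa[\xi,\xi_0^{-1}][[\ep]]$. On polynomials in $u$ of degree at most
$m-2$, consider the linear forms given by
\[
L(\phi)=\pi^{-\beta}\Res\phi(u)\,y(z_a)\,du,\qquad
L_0(u^{j-1})=\theta_j\pi^{m-1-j}.
\]
Since $L(u^{j-1})=\pi^{-\beta-j}r_j$, our equations say that $L=L_0$.

Split $y=y^-+y^+$ at the exponent $\beta$, as before. Modulo $\ep$, the series
$\pi^{-\beta}y^+(z_a)$ is $c_\beta\overline X^{\,\beta/m}$, where
$\overline X=(u-b_1)^{k_1}(u-b_2)^{k_2}$. Write $l'=3-l$ and
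$\tau=(u-b_l)/\eta_l$. For an exponent $i<\beta$, the expansion of $z_a^i$
around the $l$-th group of roots is
\[
\pi^i\eta_l^{ik_l/m}(b_l-b_{l'})^{ik_{l'}/m}P_l(\tau)^{i/m}U_l(\tau)^{i/m},
\]
with $U_l\in B[\tau]$ congruent to $1$ modulo $\ep$. By (\ref{sigma}) and the
Mittag-Leffler decomposition, the polar part of $\pi^{-\beta}y^-(z_a)$ is
\[
\sum_{l=1,2}\ \sum_{j\ge1}\frac{\eta_l^{\,j-k_l+1}Q_{l,j}}{(u-b_l)^{j}},
\]
where $Q_{l,j}\in B$ is congruent to $(b_l-b_{l'})^{\mu k_{l'}}q_j(P_l)$
modulo $\ep$.

We test the equality $L=L_0$ on the following basis. Put
$\psi_0=(u-b_1)^{k_1-1}(u-b_2)^{k_2-1}$. For $1\le j\le k_l-1$, let
$\psi_{l,j}$ be the polynomial of degree at most $m-3$ which is congruent to
$(u-b_l)^{j-1}$ modulo $(u-b_l)^{k_l-1}$ and is divisible by
$(u-b_{l'})^{k_{l'}-1}$. The change from the monomial basis is invertible over
$\C[\xi_0,\xi_0^{-1}]$, and $\psi_{l,k_l-1}$ is a unit of this ring times
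$\psi_0/(u-b_l)$. The expressions
\[
F_0=(L-L_0)(\psi_0),\qquad F_{l,j}=\eta_l^{\,k_l-1-j}(L-L_0)(\psi_{l,j})
\]
belong to $B$. Modulo $\ep$ they are
\begin{align*}
F_0&\equiv c_\beta\Res\psi_0\overline X^{\,\beta/m}du-\theta_{m-1},\\
F_{l,j}&\equiv(b_l-b_{l'})^{\mu k_{l'}}q_j(P_l)\qquad(j<k_l-1),\\
F_{l,k_l-1}&\equiv(b_l-b_{l'})^{\mu k_{l'}}q_{k_l-1}(P_l)
+c_\beta\Res\psi_{l,k_l-1}\overline X^{\,\beta/m}du .
\end{align*}
Up to units, the residues above have the form
\[
\Res(u-b_1)^{\gamma_1}(u-b_2)^{\gamma_2}du
=\binom{\gamma_2}{\gamma_1+\gamma_2+1}(m\xi_0)^{\gamma_1+\gamma_2+1},
\]
where $\gamma_1+\gamma_2$ is a positive integer and $\gamma_2$ is not an
integer. So they do not vanish for $\xi_0\ne0$.

The reduced equation $F_0=0$ involves only $\xi_0$, and has a simple nonzero
root. For this value of $\xi_0$, the remaining reduced equations are two
systems of the form (\ref{DZ}). We thus have a solution modulo $\ep$ whose
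Jacobian matrix is block triangular and invertible. By Hensel's Lemma it lifts
to a solution in $\kappa[[\ep]]$, which is the desired point. As at the end of
Section 4, it has $v(\M)=2\rho$.

It remains to estimate $v(H)$. At the solution $L-L_0$ vanishes, and
$\det(\partial F/\partial\xi)$ is a unit. Undoing the multiplications by
powers of $\pi$ and $\eta_l$, we find
\[
v\Big(\det\frac{\partial r}{\partial\xi}\Big)
=\rho\sum_{j=1}^{m-1}(\beta+j)-\sum_l\sigma_l\frac{(k_l-1)(k_l-2)}2 .
\]
Each $\pi^{-j}a_j$ is a polynomial over $\C$ in $\xi_0$ and the
$\eta_l^i\xi_{l,i}$, so
\[
v\Big(\det\frac{\partial a}{\partial\xi}\Big)
\ge\rho\sum_{j=2}^mj+\sum_l\sigma_l\sum_{i=2}^{k_l}i .
\]
By the chain rule, $v(H)\le(m-1)(\beta-1)\rho-\sum_lk_l(k_l-1)\sigma_l$. In
view of (\ref{sigma}), we have proved the following.

\begin{prop}\label{lower}
For every characteristic exponent $\beta>n$ there are a partition $m=k_1+k_2$,
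with $k_1,k_2\ge2$, a number $\rho>0$ and a point with the following
properties. We have $r_j=\theta_j\ep^E$ for $1\le j\le m-1$, where
$E=(\beta+m-1)\rho$ and the $\theta_j$ form a transcendence basis of $\kappa$
over $\C$. Moreover, $v(\M)=2\rho$ and
\[
(m-1)E-v(H)\ge\rho\Big(m(m-1)+(\beta-n)\big(f(k_1)+f(k_2)\big)\Big).
\]
\end{prop}

\section{The Equisingularity Class}

We first recover $m$ and $n$ from the model of a plane branch. Since
$I\subset\M^2$, the embedding dimension of $R$ is $m-1$. Write $n=qm+l$, with
$0<l<m$. The monomials of $r_j$ have weight at least $n+j$. So
$I\subset\M^{q+1}$, and $r_j\in\M^{q+2}$ for $j>m-l$. For $j\le m-l$, the
monomial $a_m^qa_{l+j}$, of weight $n+j$, occurs in $r_j$, because $\mu$ is
not an integer. Comparing weights, we see that $r_1,\ldots,r_{m-l}$ are
linearly independent modulo $\M^{q+2}$. Hence the Hilbert function of $R$
determines $q$ and $l$, and therefore $n$.

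Let now $\cO$ and $\widetilde\cO$ be plane branches with isomorphic models.
They have the same $m$ and $n$, and we mark the other data of $\widetilde\cO$
with a tilde. The isomorphism lifts to an automorphism $\Phi$ of $S$ with
$\Phi(\widetilde I)=I$. Take a characteristic exponent $\beta>n$ of $\cO$, let
$\chi$ be the point given by Proposition \ref{lower}, and put
$\widetilde\chi=\chi\circ\Phi$. At $\widetilde\chi$ the ideal $\M$ has order
$2\rho$ and, by Proposition \ref{red}, the ideal $\widetilde I$ has order $E$.

We check that Proposition \ref{upper} applies to $\widetilde\cO$ and
$\widetilde\chi$. For $j\le m-1$, let $\widetilde\theta_j$ be the coefficient
of $\ep^E$ in $\widetilde\chi(\widetilde r_j)$. Each $\Phi^{-1}(r_j)$
satisfies an equation of integral dependence over $\widetilde J$. Applying
$\widetilde\chi$ to it and taking the terms of lowest possible order, we see
that $\theta_j$ is algebraic over
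$\C(\widetilde\theta_1,\ldots,\widetilde\theta_{m-1})$. So the
$\widetilde\theta_j$ are algebraically independent over $\C$. In particular,
$\widetilde r_1,\ldots,\widetilde r_{m-1}$ all have order $E$, and
$\widetilde\chi$ is injective on
$\C[[\widetilde r_1,\ldots,\widetilde r_{m-1}]]$. The domain $S$ is finite
over this subring. Thus $\widetilde\chi$ is injective, and the roots of $X$ at
$\widetilde\chi$ are simple.

Next we compare the Jacobians. The derivations $\partial/\partial\theta_i$
extend to $\kappa$, and coefficientwise to $\kappa[[\ep]]$. By the chain rule,
\begin{align*}
\chi(H)\det\frac{\partial\chi(a)}{\partial\theta}&=\ep^{(m-1)E},\\
\widetilde\chi(\widetilde H)\det\frac{\partial\widetilde\chi(a)}{\partial\theta}
&=\ep^{(m-1)E}\Big(\det\frac{\partial\widetilde\theta}{\partial\theta}+O(\ep)\Big).
\end{align*}
The last determinant is nonzero, by algebraic independence in characteristic
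zero. The two determinants on the left differ by the Jacobian of $\Phi$, which
is a unit. So $\chi(H)$ and $\widetilde\chi(\widetilde H)$ have the same
order.

Proposition \ref{upper} now gives a characteristic exponent $\widetilde\beta$
of $\widetilde\cO$, a number $\widetilde\rho\le\rho$ and a partition
$(\widetilde k_l)$ of $m$, with
\[
(\beta+m-1)\rho=E=(\widetilde\beta+m-1)\widetilde\rho .
\]
Thus $\widetilde\beta\ge\beta$. Put $G=f(k_1)+f(k_2)$ and
$\widetilde G=\sum_lf(\widetilde k_l)$, and note that $m(m-1)=(n+m-1)f(m)$.
Dividing the inequalities of Propositions \ref{upper} and \ref{lower} by $E$,
we obtain
\begin{equation}\label{means}
\frac{(n+m-1)f(m)+(\beta-n)G}{\beta+m-1}\le
\frac{(n+m-1)f(m)+(\widetilde\beta-n)\widetilde G}{\widetilde\beta+m-1}.
\end{equation}

Suppose that $\widetilde\beta>\beta$. Then $v(\M)=2\rho>2\widetilde\rho$, so
the partition $(\widetilde k_l)$ has at least three parts. Write
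\[
(\mu+1)f(k)=k-\frac{\mu}{\mu+1}\,h(k),\qquad h(k)=\frac{\mu+1}{\mu+1-1/k}.
\]
We have $h(k)>1$ for all $k\ge1$. Since $\mu>1$, we also have $h(k)<4/3$ for
$k\ge2$. Therefore
\[
h(m)<2<h(k_1)+h(k_2)<3<\sum_lh(\widetilde k_l),
\]
which means that $f(m)>G>\widetilde G$. The left-hand side of (\ref{means}) is
a weighted mean of $f(m)$ and $G$. The right-hand side is obtained from it by
replacing $G$ by a smaller number and increasing its weight, so it is strictly
smaller. This contradiction shows that $\widetilde\beta=\beta$.

Hence every characteristic exponent of $\cO$ is one of $\widetilde\cO$.
Exchanging the two branches, we arrive at our main result.

\begin{thm}\label{top}
Two complex plane branches with isomorphic minimal formal models have the same
multiplicity and the same characteristic exponents. In other words, the formal
neighborhood of a primitive arc, as an abstract formal $\C$-scheme, determines
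the equisingularity class of a plane branch.
\end{thm}

\section{Branches of Multiplicity Two and Three}

In multiplicity two, each equisingularity class consists of a single analytic
class, and Theorem \ref{top} leaves nothing to prove.

Let $m=3$. Every plane branch is equivalent to one with $y=z^n$, or with
$y=z^n+z^\lambda$, where $\lambda=2n-3j$ and $2\le j\le[n/3]$ (cf. \cite{HH2},
Section 3). The model determines $n$. We will show that, for fixed $n$, the
models of these branches have distinct lengths.

Put $I_i=(p_{i,j};\ j\ge1)$. The identity $3X(z_a^i)'=iX'z_a^i$ reads
\[
3(i+j)p_{i,j}=-(i+3j-6)a_2p_{i,j-2}-3(j-3)a_3p_{i,j-3}.
\]
So $I_i=(p_{i,1},p_{i,2})$, and $p_{i,j}\in\M I_i$ for $j\ge3$. Also
$I_{i+3}\subset I_i$, because $z_a^{i+3}=Xz_a^i$.

We claim that $I_{2n-3}\not\subset I_n$. Let $q=\sum_{j\ge1}q_jt^{-j}$ be the
polar part of $z_a^{n-3}$. Modulo $I_n$ the series $z_a^n$ is a polynomial,
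and hence so is $Xq$. It follows that
\[
p_{2n-3,1}=\Res z_a^nz_a^{n-3}dt\equiv\Res(Xq)q\,dt
\equiv2q_1q_3+q_2^2+a_2q_1^2 \pmod{I_n}.
\]
The form $X'z_a^{n-3}dt$ is exact, so $3q_3+a_2q_1=0$, and
$p_{2n-3,1}\equiv q_2^2-q_1q_3$. By (\ref{hankel}), this is a nonzero constant
multiple of the Jacobian of $p_{n,1},p_{n,2}$. In characteristic zero, the
Jacobian of an Artinian complete intersection generates its socle \cite{SS}.
This proves the claim.

Denote by $I^{(\lambda)}$ the ideal of the branch with $y=z^n+z^\lambda$, and
by $\ell$ the colength of an ideal in $S$. Then
\begin{equation}\label{len}
\ell(I_n+I_\lambda)<\ell(I^{(\lambda)})\le\ell(I_n+I_{\lambda+3})<\ell(I_n).
\end{equation}
The last inequality follows from the claim. For the second, $T_ny$ is a
nonzero multiple of $z^{\lambda+3}$, so $I_{\lambda+3}\subset I^{(\lambda)}$
by Section 3. The forms of lowest weight of the elements of $I^{(\lambda)}$
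therefore generate an ideal containing $I_n+I_{\lambda+3}$.

For the first inequality, put $K=I_n+I_\lambda$. Since
$r_j=p_{n,j}+p_{\lambda,j}$, we have
$I^{(\lambda)}\subset(r_1,r_2)+\M K\subset K$. If $I^{(\lambda)}=K$, then $K$
is generated by two elements. Now $p_{n,1}$ and $p_{n,2}$ are independent
modulo $\M K$, which lies in weights at least $n+3$. They would then generate
$K$, contrary to the claim. So (\ref{len}) holds, and $\ell(I^{(\lambda)})$
increases strictly with $\lambda$, remaining below $\ell(I_n)$.

\begin{thm}\label{three}
Two plane branches of multiplicity at most three are equivalent if, and only
if, their minimal formal models are isomorphic.
\end{thm}

\section{Examples and Remarks}

The model of $(z^3,z^7)$ is
\[
\C[[a_2,a_3]]/(a_2^4-18a_2a_3^2,\ 2a_2^3a_3-3a_3^3),
\]
of length $12$. By (\ref{len}), the equisingular branch $(z^3,z^7+z^8)$ has a
shorter model. By Proposition \ref{sharp}, the latter is also the model of the
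space branch $(z^3,z^7+z^8,z^{11})$. So Theorem \ref{three} does not extend to
space branches.

In multiplicity four there are smaller examples than (\ref{family}). By
Theorem 4.1 and Table (1) of \cite{HH2}, the branches
\[
\Big(z^4,\ z^{13}+z^{14}+\frac{27}{26}z^{15}+bz^{23}\Big),\qquad b\in\C,
\]
are pairwise inequivalent. By (\ref{orders}), each of their algebras
$\cO^\sharp$ has elements of orders $4$, $13$, $18$ and $23$, and hence
contains $z^{20}\C[[z]]$. These algebras coincide, and so do the models.

More generally, if $c_n,\ldots,c_{n+m-1}$ are all nonzero, then
(\ref{orders}) shows that $\cO^\sharp$ contains every series of order at least
$n+m(m-1)$. The model of such a branch depends only on the first $m(m-1)$
coefficients of $y$, however large $n$ may be.

As an invariant of plane branches, the model thus lies strictly between the
topological type and the analytic type. We have not determined the exact
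equivalence relation it defines in multiplicity at least four. An isomorphism
between the algebras $\cO^\sharp$ is sufficient for two plane branches to have
isomorphic models, and we do not know whether it is necessary.

\end{document}
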